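\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\af}{\mathbb A_f}
\newcommand{\OO}{\mathcal O}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ug}{\mathfrak u}
\newcommand{\vg}{\mathfrak v}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
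\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Hecke algebras of algebraic groups]{Hecke algebras of algebraic groups and the Bost-Connes phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hecke pairs defined by a connected linear algebraic group, assuming strong approximation and rationality of characters. We characterize, in terms of the coadjoint action, the groups whose Hecke von Neumann algebras are factors. We show that the factor is then always the injective one of type III$_1$, and that the canonical dynamics always has a phase transition with spontaneous symmetry breaking at $\beta=1$. The KMS-states that are regular at every prime are governed by a single polynomial: its log canonical threshold is the length of the critical interval, and its Igusa zeta function gives the partition function. We also find a geometric condition that makes regularity automatic. It yields all KMS$_\beta$-states, $\beta\ne0$, for the affine group of $\Q^n$.
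\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a linear algebraic group over $\Q$. Its rational and integral points form a Hecke pair, and the Hecke algebra of this pair carries a canonical dynamics, for which the regular representation provides a KMS$_1$-state. Bost and Connes~\cite{BC} analyzed the orientation preserving $ax+b$ group. The regular representation generates the injective factor of type III$_1$, and there is a unique KMS$_\beta$-state for $0<\beta\le1$. For $\beta>1$ the symmetry group $\hat\Z^*\cong\Gal(\Q^{ab}/\Q)$ is spontaneously broken and the partition function is $\zeta(\beta)$. The type III factors have antecedents in the work of Blackadar~\cite{Bla} and Binder~\cite{Bin}.

The $ax+b$ groups of number fields were subsequently studied in \cite{ALR,La,LvF,LNT}. Laca, Larsen and Neshveyev~\cite{LLN} treated the affine group of the algebra of $2\times2$ matrices. For the KMS-states that they call regular at every prime they found the same picture, with critical interval $(1/2,1]$ in the canonical normalization of time. Related systems of higher rank, which have an additional archimedean component, are considered in \cite{CM,LLN2,HP,Shen,Ab}. In all these cases the analysis rests on an explicit description of the algebra in terms of a group acting on a space. This leaves open the question of which algebraic groups exhibit the Bost-Connes phenomenon, and of what determines their phase diagrams.

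Our aim is to answer this question. Let $H$ be the common kernel of the characters of a connected group $G$, and let $\hg$ be its Lie algebra. We assume that the characters are rational and that $H$ has strong approximation, and we allow any number field with a real place as the ground field. We prove that the Hecke von Neumann algebras of all levels are factors if and only if {\em $G$ has finite center and an open orbit in $\hg^*$ whose stabilizers in $G$ and in $H$ are connected}. Apart from the known examples, these groups include many parabolic subgroups and many solvable groups, such as the Borel subgroups of $\PGL_n$.

Factoriality turns out to force the rest of the Bost-Connes theorem. There is a polynomial $D$ on $\hg^*$, unique up to a scalar, that transforms under $G$ in the same way as the volume. Let $\lct(D)$ be its log canonical threshold. There are no regular KMS$_\beta$-states for $\beta\le1-\lct(D)$. For $1-\lct(D)<\beta\le1$ there is exactly one, and it generates the injective factor of type III$_1$. For $\beta>1$ the extremal ones form a torsor over a compact group, which is a power of the abelian Galois group of the ground field times a group of characters. Over $\Q$ they are Gibbs states, and the Euler factors of the partition function at good primes are the normalized Igusa integrals $\int|D|_p^{\beta-1}$. The systems of \cite{BC} and \cite{LLN} correspond to $D=x$ and $D=\det^2$.

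The main tool is the orbit method. Our construction of polarizations is a case of the inductive procedure of Duflo~\cite{Du}, and the projections in Lemma~\ref{open} come from the work of Howe~\cite{Ho}. The link between open coadjoint orbits and factoriality of the regular representation is well known over a local field, see e.g.~\cite{BGNT}. The arguments with ray class characters and with pairs of primes are adapted from \cite{BC,La,Ne1,Ne2}. What has to be added is control of the vectors fixed by a compact open subgroup, uniformly in the prime. We count them by symplectic volume. We then use the poles of a Hamiltonian function to show that the automorphisms which are inner at every prime are globally outer.

The paper is organized as follows. In Section~\ref{s1} we introduce the Hecke pairs and construct a polarization for the open orbit. Section~\ref{s2} contains the local theory, including the necessary conditions for factoriality. In Section~\ref{s3} we classify the regular KMS-states, Theorem~\ref{main}, and deduce the characterization of factors, Theorem~\ref{factor}. In Section~\ref{s4} we give a condition on the singular orbits under which all KMS-states are regular, Theorem~\ref{auto}, and discuss examples. Without this condition our classification concerns regular states only.

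\section{Hecke pairs from algebraic groups}\label{s1}

Throughout, $F$ is a number field with at least one real place, so that the group $F^*_+$ of totally positive elements is torsion-free. For a finite place $v$ we use the usual notation $F_v$, $\OO_v$, $\varpi_v$, and write $q_v$ for the order of the residue field. The ring of finite adeles of $F$ is denoted by $\af$.

\subsection{The Hecke pair and its completion}
Let $G\subset\GL_n$ be a nontrivial connected linear algebraic group over $F$. Let $H$ be the subgroup generated by the unipotent radical and the commutator subgroup. Then $H$ is connected and has no nontrivial characters, and $T=G/H$ is a torus. We make two standing assumptions:
\enu{A1} the torus $T$ is split over $F$;
\enu{A2} the group $H(F)$ is dense in $H(\af)$.

\smallskip
Both hold for split solvable groups, and for all groups whose quotient by the unipotent radical is a product of general linear groups. Let $\Lambda\cong(F^*_+)^{\dim T}$ be the group of totally positive elements of $T(F)$, and let $P$ be its preimage in $G(F)$. By (A2) the semisimple quotient of $H$ is simply connected. Hence, by Kneser's theorem and the Hasse principle, the maps $G(F_v)\to T(F_v)$ and $P\to\Lambda$ are onto, see \cite[Theorems 7.12, 6.4 and 6.6]{PR}.

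By a congruence subgroup we mean a group $P_0=H(F)\cap K$, where $K=\prod_vK_v$ is a compact open subgroup of $H(\af)$. For $F=\Q$ the group of all integral points of $P$ is of this form. Put $\bar P=H(\af)P$, topologized so that $H(\af)$ is open. Then $(\bar P,K)$ is a completion of the Hecke pair $(P,P_0)$. By \cite[Section 2.1]{LLN}, the C$^*$-algebra and the von Neumann algebra generated by the regular representation of the Hecke algebra are
$$
C^*_r(P,P_0)=eC^*_r(\bar P)e\quad\text{and}\quad W^*(P,P_0)=eW^*(\bar P)e,
$$
where $e=\prod_ve_v$ is the projection defined by $K$. As $K$ shrinks, $e$ tends strongly to $1$. So $W^*(P,P_0)$ is a factor for all $P_0$ if and only if $W^*(\bar P)$ is a factor.

The group $G$ acts on $\hg^*$ by $gl=l\circ\Ad g\inv$. Let $\delta(g)$ be the determinant of this action, and for $g\in\bar P$ put $N(g)=\prod_v|\delta(g)|_v\inv$. For $g\in P$ this is the ratio of the numbers of right and left cosets in $P_0gP_0$. Thus the canonical dynamics of \cite[Proposition 4]{BC} is the restriction of the dynamics on $C^*_r(\bar P)$ given by $\sigma_t(g)=N(g)^{it}g$.

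\subsection{Open orbits and polarizations}
Suppose that $H\neq1$ and that $G$ has an open orbit $\Omega$ in $\hg^*$. Fix $f\in\Omega(F)$ and denote its stabilizers by $G_f$ and $H_f$. We write $\vg^\perp$ for the annihilator in $\hg^*$ of a subspace $\vg\subset\hg$.

\begin{proposition}\label{chain}
Assume that $G_f$ is connected. Then there are unipotent $F$-subgroups $1=V_0\subset\dots\subset V_\ell=U$ of $H$ and $F$-subgroups $G=G_0\supset\dots\supset G_\ell=B$ such that
\enu{i} $V_{i+1}$ is normal in $G_i$, $[\vg_{i+1},\vg_{i+1}]\subset\vg_i\cap\ker f$, and $G_{i+1}$ is the stabilizer of $f|_{\vg_{i+1}}$ in $G_i$;
\enu{ii} $G_f\subset B=S\ltimes U$, where $S\subset G_f$ is a split torus and $R=S\cap H$ is finite;
\enu{iii} $Uf=f+\ug^\perp$;
\enu{iv} there is a cocharacter $\nu$ of $G$, defined over $F$ and normalizing $U$, such that $\nu(t)f=tf$.
\end{proposition}

\bp
Let $\tilde G_f$ be the stabilizer of the line through $f$. Since $\Omega$ is invariant under homotheties, this is an extension of $\GL_1$ by $G_f$. Suppose that $V_0,\dots,V_i$ have been constructed, satisfy (i), and are normalized by $\tilde G_f$. Put $H_i=H\cap G_i$. By induction on $i$ we have
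\begin{equation}\label{eslice}
gf\in f+\vg_i^\perp\ \Longleftrightarrow\ g\in G_i,
\end{equation}
and $\hg_i$ is the orthogonal complement of $\vg_i$ with respect to the form $f([\cdot,\cdot])$. The latter implies that $V_if$ is open in $f+\hg_i^\perp$. Orbits of unipotent groups are closed, so
\begin{equation}\label{epuk}
V_if=f+\hg_i^\perp.
\end{equation}

Let $U_i\subset H_i$ be the unipotent radical of $G_i$. Note that $[\ug_i,\vg_i]\subset\vg_i\cap\ker f$. There are three cases.

(a) The Lie algebra $\ug_i/\vg_i$ is not abelian. Let $\vg_{i+1}/\vg_i$ be the last nonzero term of its lower central series. If this is the $c$th term, then $2c\ge c+2$, whence $[\vg_{i+1},\vg_{i+1}]\subset[\ug_i,\vg_i]$.

(b) The algebra $\ug_i/\vg_i$ is abelian and the form $f([\cdot,\cdot])$ on it is degenerate. Let $\vg_{i+1}/\vg_i$ be the kernel of the form.

(c) The algebra $\ug_i/\vg_i$ is abelian, possibly zero, and the form is nondegenerate. Then $U_i/V_i$ acts simply transitively on the extensions of $f|_{\vg_i}$ to $\ug_i$. So the stabilizer $G'$ of $f|_{\ug_i}$ in $G_i$ satisfies $G'/V_i\cong G_i/U_i$. This reductive group acts on the affine space of extensions of $f|_{\ug_i}$ to $\hg_i$, with an open orbit by \eqref{eslice}. It has a fixed point, so the action is isomorphic to the linear one on $(\hg_i/\ug_i)^*$. The latter preserves a nondegenerate quadratic form, coming from the trace form of a faithful representation. Hence $\hg_i=\ug_i$.

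In this case \eqref{epuk} gives $G'=V_iG_f$. Therefore $G_i=G_fU_i$ is connected. The map $G_i/U_i\to T$ has finite kernel, so $G_i/U_i$ is a split torus. It follows that $G_f$, $\tilde G_f$ and $\tilde G_fU_i$ are split solvable groups. If $\ug_i\ne\vg_i$, let $\vg_{i+1}/\vg_i$ be an $F$-rational line invariant under $\tilde G_fU_i$. Otherwise stop.

In each case $V_{i+1}$ is normalized by $\tilde G_f$ and satisfies (i). When the process stops we have (ii), with $S$ a maximal torus of $G_f$, and (iii) is \eqref{epuk}. Finally, $\tilde G_f\to\GL_1$ splits because $\tilde G_f$ is split solvable and the kernel is connected. This gives (iv).
\ep

Observe that $H_f=R\ltimes(U\cap G_f)$, so $H_f$ is connected if and only if $R=1$. Since $G_f$ is split solvable, we also have $\Omega(k)=G(k)f$ for every field $k\supset F$.

\begin{definition}
We say that $G$ is of {\em Bost-Connes type} if it has finite center and an open orbit $\Omega=Gf$ in $\hg^*$ such that $G_f$ and $H_f$ are connected.
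\end{definition}

Let $G$ be such a group. We recall some facts about prehomogeneous spaces \cite[\S4]{SK}. Let $Q_1,\dots,Q_r$ be the irreducible polynomials, normalized by $Q_i(f)=1$, that define the components of codimension one of $\hg^*\setminus\Omega$. They are homogeneous and satisfy $Q_i(gl)=\chi_i(g)Q_i(l)$. The characters $\chi_i$ form a basis of the group of characters of $G$ that are trivial on $G_f$. As $Q_i$ is determined by $\chi_i$, it is defined over $F$ by (A1). Put
$$
Q=(Q_1,\dots,Q_r),\qquad\chi=(\chi_1,\dots,\chi_r),\qquad G^1=\ker\chi=H\rtimes S.
$$
Then $T\cong S\times\GL_1^r$, and the fibers of $Q$ on $\Omega(k)$ are the $H(k)$-orbits. We have $r\ge1$: otherwise $H$ would have an open orbit, whereas the Pfaffian of $l([\cdot,\cdot])$ would be a nonconstant $H$-invariant polynomial.

The group $G_f$ preserves the symplectic form on the tangent space of $Hf$ at $f$ and acts trivially on the normal space. Hence $\delta$ is trivial on $G_f$, so $\delta=\prod_i\chi_i^{a_i}$ for some $a\in\Z^r$. We define
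$$
D=Q_1^{a_1}\cdots Q_r^{a_r}.
$$
We shall see in Proposition~\ref{zeta} that all the $a_i$ are positive.

\section{Representations of the local groups}\label{s2}

In this section $k=F_v$, and $\psi$ is the component at $v$ of a fixed nontrivial character of the adeles that is trivial on $F$. For a lattice $L\subset\hg(k)$ put $L^\perp=\{l\mid\psi(l(L))=1\}$. The group $H(k)$ is unimodular, and it is of type I \cite{BE}. The group $G(k)$ acts on its dual by $(g\cdot\pi)(h)=\pi(g\inv hg)$.

\subsection{Obstructions to factoriality}
A projection in $W^*(H(k))$ that is invariant under conjugation by $G(k)$ is central in $W^*(\bar P)$. We shall construct such projections in two ways.

\begin{lemma}\label{open}
If $W^*(\bar P)$ is a factor, then $G$ has an open orbit in $\hg^*$ with connected stabilizers.
\end{lemma}

\bp
We claim that any two nonempty open subsets of $\hg^*(k)$ meet a common $G(k)$-orbit. Take points $l_1,l_2$ in these sets. Let $p$ be the residue characteristic and $L=\hg(k)\cap\Mat_n(\OO_v)$. For large $m$ the Campbell-Hausdorff formula shows that $\exp X\mapsto\psi(p^{-3m}l_i(X))$ is a character of the compact open subgroup $\exp(p^{2m}L)$. Let $p_i$ be the projection defined by this character.

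The supremum of the $G(k)$-conjugates of $p_2$ is central, hence equals $1$. So $p_1gp_2g\inv\ne0$ for some $g\in G(k)$. Then the two characters involved agree on $\exp(p^{2m}(L\cap\Ad g(L)))$, that is,
$$
l_1-gl_2\in p^m(L^\perp+gL^\perp).
$$
Thus $l_1+p^mL^\perp$ meets $g(l_2+p^mL^\perp)$, which proves the claim.

It follows that the $G$-invariant rational functions are constant, so by Rosenlicht's theorem there is an open orbit $\Omega=Gf$. The $G(k)$-orbits in $\Omega(k)$ are open, so there is only one. Therefore, for every $v$, all points of $\Omega(F_v)$ lift to the finite \'etale cover $G/G_f^\circ\to\Omega$. For almost all $v$ the same is then true over the residue field. If, in addition, the Galois group of $F_v$ acts trivially on $G_f/G_f^\circ$, then every point has $|G_f/G_f^\circ|$ lifts. This happens for infinitely many $v$. Both varieties are geometrically irreducible and of the same dimension, so the Lang-Weil estimate gives $G_f=G_f^\circ$.
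\ep

In the setting of Proposition~\ref{chain}, the formula $\psi_f(su)=\psi(f(\log u))$, for $s\in S(k)$ and $u\in U(k)$, defines a character of $B(k)$. For a character $\theta$ of $R(k)$ put
$$
\pi^\theta=\Ind_{R(k)U(k)}^{H(k)}\theta\psi_f.
$$

\begin{proposition}\label{mackey}
The representations $\pi^\theta$ are irreducible, and $g\cdot\pi^\theta\cong\pi^{\theta'}$ if and only if $\theta=\theta'$ and $g\in H(k)B(k)$. The Plancherel measure of $H(k)$ is equivalent to the sum of the images of the Haar measure of $G(k)$ under the maps $g\mapsto g\cdot\pi^\theta$.
\end{proposition}

\bp
Let $\rho_i$ be the representation of $H_i(k)$ induced from $\theta\psi_f$. The group $V_i(k)$ acts in it by $\psi_f$. So the normal subgroup $V_{i+1}(k)$ acts through an abelian quotient, with spectral measure on the $H_i(k)$-orbit of $\psi_f$. The stabilizer is $H_{i+1}(k)$. By the imprimitivity theorem \cite{Ma}, induction from $H_{i+1}(k)$ to $H_i(k)$ preserves intertwiners between representations in which $V_{i+1}(k)$ acts by $\psi_f$. Hence all the $\rho_i$ are irreducible.

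Define $\rho_i'$ similarly using $\theta'$, and suppose that $g\in G_i(k)$ and $g\cdot\rho_i\cong\rho_i'$. Comparing the orbits we get $g\in H_i(k)g'$ with $g'\in G_{i+1}(k)$, and then $g'\cdot\rho_{i+1}\cong\rho'_{i+1}$. Since $B(k)$ fixes $\theta\psi_f$, the second assertion follows by induction.

Put $\tau_i=\Ind_{V_i(k)}^{H(k)}\psi_f$. The representation $\Ind_{V_i(k)}^{V_{i+1}(k)}\psi_f$ is the direct integral of the characters defined by the extensions of $f|_{\vg_i}$ to $\vg_{i+1}$. By \eqref{eslice} and the equality $\Omega(k)=G(k)f$, the $G_i(k)$-orbit of $f|_{\vg_{i+1}}$ is open and of full measure among these extensions. So $\tau_i$ is quasi-equivalent to $\int^\oplus_{G_i(k)}g\cdot\tau_{i+1}\,dg$. Now $\tau_0$ is the regular representation and $\tau_\ell=\bigoplus_\theta\pi^\theta$, which gives the last assertion.
\ep

\begin{corollary}\label{necessary}
If $W^*(\bar P)$ is a factor, then $G$ is of Bost-Connes type.
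\end{corollary}

\bp
A center of positive dimension would contain a nontrivial element of $P$. So the center is finite, and in particular $H\ne1$. By Lemma~\ref{open} we can apply Proposition~\ref{chain}. If $R\ne1$, choose $v$ with $R(F_v)\ne1$. Then the orbit of $\pi^1$ defines a $G(F_v)$-invariant projection different from $0$ and $1$.
\ep

\subsection{Fixed vectors and Igusa integrals}
From now on $G$ is of Bost-Connes type. Put $Y_v=(k^*)^r$, with the Haar measure $d^*y$ that gives mass one to $(\OO_v^*)^r$. Write $\|y\|=\prod_i|y_i|^{a_i}$, so that $\|\chi(g)\|=|\delta(g)|$ and $\|Q(l)\|=|D(l)|$.

For $y=\chi(g)\in Y_v$ define a representation of $G^1(k)$ by
$$
\pi_y=g\cdot\Ind_{B(k)}^{G^1(k)}\psi_f.
$$
We realize it by left translations on the $(B(k),\psi_f)$-equivariant half-densities on $\chi\inv(y)$. By Proposition~\ref{mackey} the restrictions of the $\pi_y$ to $H(k)$ are irreducible and pairwise inequivalent, and they carry the Plancherel measure. Being conjugate to each other, they are all tempered. We call them {\em generic}. Put
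$$
d_v(y)=\dim\pi_y^{K_v},\qquad Z_v(\beta)=\int_{Y_v}d_v(y)\|y\|^\beta d^*y,\qquad d\mu_{\beta,v}=\frac{d_v(y)\|y\|^\beta d^*y}{Z_v(\beta)},
$$
the last when $Z_v(\beta)<\infty$. The normalizer of $K_v$ in $G(k)$ is open, so $d_v$ is invariant under an open subgroup of $Y_v$. Moreover, for every $y=\chi(g)$,
\begin{equation}\label{epos}
d_v\big(\chi(\nu(t))y\big)>0\quad\text{for all sufficiently small }t\in k^*.
\end{equation}
Indeed, the representation in question is $g\cdot\Ind_{U(k)}^{H(k)}\psi_{tf}$, and $\psi_{tf}$ is trivial on $U(k)\cap g\inv K_vg$ for small $t$.

We say that $K_v$ is {\em matched} with a $K_v$-invariant lattice $L\subset\hg(k)$ if, for nilpotent $X\in\hg(k)$, the conditions $\exp X\in K_v$ and $X\in L$ are equivalent. Small principal congruence subgroups are matched with their logarithms. If the residue characteristic exceeds $n$, then $H(\OO_v)$ is matched with $\hg(k)\cap\Mat_n(\OO_v)$. Given a matched pair, we call the nonempty sets
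$$
K_vxU(k)f\cap L^\perp,\qquad x\in\chi\inv(y),
$$
the {\em cells} over $y$. They partition the set of points of $\Omega(k)\cap L^\perp$ lying over $y$, and distinct cells correspond to distinct double cosets $K_vxB(k)$.

\begin{lemma}\label{cells}
Suppose that $K_v$ is matched with $L$. Then $\pi_y^{K_v}$ has an orthogonal basis indexed by the cells over $y$, each vector being supported on the corresponding double coset. All cells over $y$ have the same symplectic volume. The image of the normalized Haar measure of $L^\perp$ under $Q$ is $\mu_{1,v}$.
\end{lemma}

\bp
Let first $y=1$ and $x\in H(k)$, and put $L'=\Ad x\inv(L)$. The double coset of $x$ supports a fixed vector, which is then unique up to a scalar, exactly when $\psi_f$ is trivial on $U(k)\cap x\inv K_vx=\exp(\ug\cap L')$. This means that $f\in\ug^\perp+L'^\perp$. Since $U(k)f=f+\ug^\perp$, this is the condition that $x$ defines a cell.

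The symplectic volume on $H(k)f$ is obtained by integrating over $H(k)/U(k)$ the translates of a Haar measure on $f+\ug^\perp$. The set $K_vxU(k)/U(k)$ has measure $\vol(K_v)/\vol(\ug\cap L')$. The lattice $\ug^\perp\cap L'^\perp$ is dual to the image of $L'$ in $\hg/\ug$. So, up to constants that depend only on the choice of Haar measures, the volume of the cell is
$$
\frac{\vol(K_v)}{\vol(\ug\cap L')}\,\vol(\ug^\perp\cap L'^\perp)=\frac{\vol(K_v)}{\vol(L')}=\frac{\vol(K_v)}{\vol(L)}.
$$
For $y=\chi(g)$ we conjugate $K_v$ and $L$ by $g\inv$, which does not change this ratio. This proves the first two assertions, and shows that $d_v(y)$ is a constant multiple of the symplectic volume of the set $\{l\in\Omega(k)\cap L^\perp\mid Q(l)=y\}$.

The integral of the symplectic volumes of the fibers of $Q$ against $\|y\|d^*y$ is a measure on $\Omega(k)$ that is scaled by $|\delta|$ under the transitive action of $G(k)$. Hence it is the restriction of a Haar measure of $\hg^*(k)$, and the last assertion follows.
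\ep

Since every $K_v$ contains a matched subgroup, $d_v$ is integrable and therefore finite. In the next proposition $\epsilon_1,\dots,\epsilon_r$ is the standard basis of $\Z^r$. Recall that if $(N_j,\nu_j)$ are the numerical data of an embedded resolution of the hypersurface $D=0$, then $\lct(D)=\min_j\nu_j/N_j\in(0,1]$.

\begin{proposition}\label{zeta}
All the $a_i$ are positive. Put $\beta_0=1-\lct(D)$.
\enu{i} For almost all $v$ the number $d_v(y)$ depends only on $j=\ord y\in\Z^r$ and vanishes unless $j\ge0$. We have $d_v(0)=1$, and $d_v(\epsilon_i)\sim q_v^{a_i-1}$ as $q_v\to\infty$. For $\ord y=0$ the line $\pi_y^{K_v}$ is fixed pointwise by $G^1(\OO_v)$.
\enu{ii} For almost all $v$ and $L=\hg(k)\cap\Mat_n(\OO_v)$ we have
$$
Z_v(\beta)=\vol\{l\in L^\perp\mid|D(l)|=1\}\inv\int_{L^\perp}|D(l)|^{\beta-1}dl.
$$
{\rm(iii)} If $\beta>\beta_0$, then $\sup_vZ_v(\beta)<\infty$. If $\beta\le\beta_0$, then $Z_v(\beta)=\infty$ for infinitely many~$v$. If $\beta>1$, then $\prod_vZ_v(\beta)<\infty$.
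\end{proposition}

\bp
For almost all $v$ the group $K_v=H(\OO_v)$ is matched with $L$, the lattice $L^\perp$ is the $\OO_v$-dual of $L$, and the $Q_i$ are integral on it. By the theorems of Lang and Hensel, $G(\OO_v)$ maps onto $T(\OO_v)$ and acts transitively on $\Omega(\OO_v)$, and $K_v$ acts transitively on the fibers of $Q$ in $\Omega(\OO_v)$. This gives the first assertion in (i).

The set $\Omega(\OO_v)$ has measure $1-O(q_v\inv)$ in $L^\perp$, it lies over the units, and it meets only one cell over each unit. As the cells have equal volumes, $d_v(0)=1$ for large $q_v$. For $y=1$ a fixed vector is given by the equivariant function supported on $G^1(\OO_v)B(k)$ and equal to $1$ on $G^1(\OO_v)$. It is $G^1(\OO_v)$-invariant, and the other units are reached by conjugating with $G(\OO_v)$.

Since $Q_i$ is absolutely irreducible, the Lang-Weil estimate and Hensel's lemma show that the set $\{\ord Q=\epsilon_i\}$ has measure asymptotic to $q_v\inv$. By Lemma~\ref{cells} this means that $d_v(\epsilon_i)\sim q_v^{a_i-1}$. These numbers are integers, so $a_i\ge1$. Part (ii) now also follows from Lemma~\ref{cells}.

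For $s>-\lct(D)$ the integral of $|D|^s$ over any lattice is finite. For almost all $v$, by Denef's formula \cite[Theorem 3.1]{De}, its value on $L^\perp$ is a finite sum of terms of the form
$$
O(q_v^{-|J|})\prod_{j\in J}\frac{q_v-1}{q_v^{N_js+\nu_j}-1},
$$
so it is bounded in $v$. The remaining places are handled by passing to a matched subgroup of $K_v$. For infinitely many $v$, a divisor on which $\nu_j/N_j$ is minimal has an $F_v$-point outside the other divisors. Then the integral diverges for $s\le-\lct(D)$ near the image of this point, and hence on $L^\perp$ by homogeneity. Finally, for $\beta>1$ and almost all $v$ we have $Z_v(\beta)-1\le q_v^{1-\beta}(Z_v(1)-1)=O(q_v^{-\beta})$.
\ep

\subsection{Automorphisms that are locally inner}
An element $g\in G^1(F)$ fixes every generic representation of every group $H(F_v)$. For almost all $v$ it normalizes $K_v$, and we denote by $t_v(y)$ the normalized trace of $\pi_y(g)$ on $\pi_y^{K_v}$. The following estimate will imply that $g$ is nevertheless outer in the critical interval.

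\begin{proposition}\label{trace}
Let $g\in P\cap G^1(F)$, $g\notin H(F)$, and $\beta_0<\beta\le1$. Then there is $c>0$ such that $\int|t_v|\,d\mu_{\beta,v}\le1-c/q_v$ for almost all $v$.
\end{proposition}

\bp
For almost all $v$ we have $\|y\|\le1$ on the support of $d_v$, so $\mu_{\beta,v}\ge Z_v(\beta)\inv\mu_{1,v}$. Hence it suffices to consider $\beta=1$.

Let $s\in S(F)$ have the same image in $T$ as $g$. It has infinite order, since $\Lambda$ is torsion-free. Choose a nonzero $F$-rational element $X$ in the Lie algebra of the Zariski closure of $s^\Z$. Then $X\notin\hg$. The form $f$ vanishes on the derived algebra of the connected group $B$, so
\begin{equation}\label{eflat}
f(\Ad b(X)-X)=0\quad\text{for }b\in B.
\end{equation}
Consequently the formula $\Theta(xf)=f(\Ad x\inv(X)-X)$, $x\in G$, defines a regular function on $\Omega$.

We claim that $\Theta$ is not a polynomial. Differentiating along $X'\in\hg$ we get
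$$
l([X',X-d\Theta_l])=0\quad\text{for }l\in\Omega,
$$
where $d\Theta_l\in\hg$. If $\Theta$ were a polynomial, the terms linear in $l$ would show that $X-d\Theta_0$ centralizes $\hg$. Then the connected centralizer of $H$ would not be contained in $H$. This centralizer is a normal nilpotent subgroup of $G$, so its maximal torus would be a nontrivial central torus of $G$, which is a contradiction. Thus $\Theta$ has a pole along one of the hypersurfaces $Q_i=0$. By the Lang-Weil estimate,
\begin{equation}\label{epole}
\vol\{l\in\Omega(k)\cap L^\perp\mid\Theta(l)\notin\OO_v\}\ge c/q_v
\end{equation}
for some $c>0$ and almost all $v$.

Next we show that $\Theta$ is integral on every cell fixed by $g$. The matrix $X$ is a polynomial in $s$. By Hermite interpolation we can choose this polynomial $\Pi$, with coefficients in $F$, to be constant to order $n$ at each eigenvalue of $s$. The semisimple part of an element $b\in sU$ has the form $b'sb'^{-1}$ with $b'\in B$, and then $\Pi(b)=\Ad b'(X)$.

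Assume that $g$, $X$ and $\Pi$ are integral at $v$, and let $l=xf$ lie in a fixed cell. Then $K_vgxB(k)=K_vxB(k)$, so $xbx\inv\in K_vg$ for some $b\in B(k)$. Looking at the images in $T$ we see that $b\in sU(k)$. Hence $\Ad(xb')(X)=\Pi(xbx\inv)$ is an integral matrix. By \eqref{eflat},
$$
\Theta(l)=f\big(\Ad x\inv(X)-\Ad b'(X)\big)=l\big(X-\Ad(xb')(X)\big)\in l(L)\subset\OO_v.
$$

The operator $\pi_y(g)$ permutes the lines spanned by the basis vectors of Lemma~\ref{cells} in the same way as $g$ permutes the cells. So $1-|t_v(y)|$ is at least the proportion of cells over $y$ that are moved by $g$. The cells have equal volumes, so $\int(1-|t_v|)d\mu_{1,v}$ is at least the left hand side of \eqref{epole}.
\ep

\section{KMS-states}\label{s3}

We continue to assume that $G$ is of Bost-Connes type. The restriction of a $\sigma$-KMS$_\beta$-state $\varphi$ on $C^*_r(P,P_0)$ to the type I algebra $e_vC^*_r(H(F_v))e_v$ is a trace. It therefore defines a probability measure on the dual of $H(F_v)$.

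\begin{definition}
The state $\varphi$ is {\em regular} if for every $v$ this measure is concentrated on the generic representations.
\end{definition}

For $G=\Mat_2\rtimes\GL_2$ the generic representations are those lying over the invertible matrices, so this agrees with regularity at every prime in the sense of \cite{LLN}. The regular states form a face of the simplex of KMS$_\beta$-states.

\subsection{Scaling measures}
By \cite[Remark 3.3(i)]{LN}, any KMS$_\beta$-state $\varphi$ extends to a KMS$_\beta$-weight on the ideal of $C^*_r(\bar P)$ generated by $e$. The GNS-representation of this weight gives a unitary representation of $\bar P$. Denote by $M$ the von Neumann algebra that it generates, and by $\Phi$ the normal semifinite faithful weight on $M$ that extends $\varphi$. The projection $e$ has central support $1$, the algebra $eMe$ is the one generated by the GNS-representation of $\varphi$, and
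\begin{equation}\label{escale}
\Phi(gxg\inv)=N(g)^{-\beta}\Phi(x)\quad\text{for }g\in\bar P,\ x\in M_+.
\end{equation}

Let $M_0\subset M$ be the subalgebra generated by $H(\af)$. The restriction of $\Phi$ to $M_0$ is a trace. It is semifinite, because the conjugates of $e$ have supremum $1$. So there is a $\Phi$-preserving conditional expectation $E\colon M\to M_0$.

Fix a nonempty finite set $\Sigma_0$ of places that generates the narrow class group and contains the exceptional places of Proposition~\ref{zeta} and its proof. The letter $\Sigma$ will denote a finite set containing $\Sigma_0$. A subscript $\Sigma$ indicates a product over $\Sigma$, and $e^\Sigma=\prod_{v\notin\Sigma}e_v$. Put
$$
Y=\prod_vY_v,\qquad\I=(\af^*)^r\subset Y,\qquad C=\I/\overline{(F_+^*)^r}.
$$
By class field theory, $C\cong\Gal(F^{ab}/F)^r$. Let $\Lambda_\Sigma$ be the group of $r$-tuples of totally positive $\Sigma$-units. Then $C_\Sigma=Y_\Sigma/\overline{\Lambda_\Sigma}$ is the quotient of $C$ by the units at the places outside $\Sigma$. We identify $\Lambda_\Sigma$-invariant Radon measures on $Y_\Sigma$ with finite measures on $C_\Sigma$, in such a way that $d^*y$ corresponds to the normalized Haar measure.

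Assume now that $\varphi$ is regular. The spectral projection of the set of generic representations of $H(F_v)$ is central in $M$ and dominates $e$, so it equals $1$. Hence $H(F_\Sigma)$ generates an algebra of the form $L^\infty(Y_\Sigma)\bar\otimes B(\mathcal H)$, for some measure class on $Y_\Sigma$. A bounded Borel function $\phi$ on $Y$ defines a central element of $M_0$, and $g\phi g\inv=\phi(\chi(g)\inv\,\cdot\,)$. There is a Borel measure $m_\Sigma$ on $Y_\Sigma$ such that
\begin{equation}\label{em}
\Phi(xe^\Sigma)=\int_{Y_\Sigma}\Tr\pi_y(x)\,dm_\Sigma(y)\quad\text{for positive }x\in H(F_\Sigma)''.
\end{equation}
In particular, $\int d_\Sigma\,dm_\Sigma=1$.

\begin{lemma}\label{scaling}
The measure $\|y\|^{-\beta}m_\Sigma$ is Radon and $\Lambda_\Sigma$-invariant, so it defines a nonzero finite measure $\rho_\Sigma$ on $C_\Sigma$. For $v\notin\Sigma$ we have on $C_\Sigma$
\begin{equation}\label{econv}
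\rho_\Sigma=\sum_{j\in\Z^r}d_v(j)\,q_v^{-\beta\,a\cdot j}\ \varpi_v^{-j}\rho_{\Sigma\cup\{v\}},
\end{equation}
where $\varpi_v^{-j}\rho$ denotes the translate of the image of $\rho$ in $C_\Sigma$. In particular, $\beta>\beta_0$.
\end{lemma}

\bp
By (A2), every element of $\Lambda_\Sigma$ is of the form $\chi(g)$ with $g\in P$ and $g\in G(\OO_v)$ for all $v\notin\Sigma$. Such a $g$ commutes with $e^\Sigma$, and $N(g)\inv$ is the norm of $\chi(g)$ in $Y_\Sigma$. So invariance follows from \eqref{escale}. The open set $\{d_\Sigma\ge1\}$ has finite $m_\Sigma$-measure, and by \eqref{epos} its translates under $\Lambda_\Sigma$ cover $Y_\Sigma$. Hence the measure is Radon.

By \eqref{em}, the measure $m_\Sigma$ is the projection of $d_v\cdot m_{\Sigma\cup\{v\}}$ to $Y_\Sigma$. Splitting $Y_v$ according to $j=\ord y_v$ we obtain \eqref{econv}. Comparison of the total masses shows that $Z_v(\beta)<\infty$ for all $v\notin\Sigma$, whence $\beta>\beta_0$.
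\ep

To recover $\Phi$ from its restriction to $M_0$ we have to know the elements $E(g)$ for $g\in P$. Each of them is a solution $w\in M_0$ of the equations
\begin{equation}\label{einter}
wx=gxg\inv w\quad\text{for all }x\in M_0.
\end{equation}
If $\chi(g)\ne1$, then $g$ acts freely on $Y$, and \eqref{einter} forces $w=0$.

In the opposite direction we shall use the following construction. Let $\bar P'$ be a subgroup of $\bar P$ that contains $H(\af)$ and on which $N=1$. Let $\tau$ be a positive trace on the algebra $C^\infty_c(\bar P')$ of locally constant compactly supported measures, and assume that $\tau$ satisfies \eqref{escale}. Then the extension of $\tau$ by zero is a positive functional on $C^\infty_c(\bar P)$ that satisfies the KMS$_\beta$-condition. If $\tau$ involves only generic representations of each $H(F_v)$, then the GNS-representation is tempered on $H(\af)$, and hence on $\bar P$, since the quotient is abelian. So, if $\tau(e)>0$, we obtain a regular KMS$_\beta$-state on $C^*_r(P,P_0)$.

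\subsection{The critical interval}

\begin{proposition}\label{unique}
For $\beta_0<\beta\le1$ there is a unique regular KMS$_\beta$-state $\varphi_\beta$. For this state, \eqref{einter} has no nonzero solutions when $g\in P\setminus H(F)$.
\end{proposition}

\bp
For existence we apply the above construction to $\bar P'=H(\af)$ and the product of the traces $Z_v(\beta)\inv\int\Tr\pi_y(\cdot)\|y\|^\beta d^*y$. These traces are finite on $C^\infty_c(H(F_v))$ by Proposition~\ref{zeta}(iii), and they take the value $1$ at $e_v$.

Let now $\varphi$ be any regular KMS$_\beta$-state. By Proposition~\ref{zeta}, for $v\notin\Sigma_0$ with $q_v$ large,
\begin{equation}\label{eprob}
\mu_{\beta,v}\{\ord y=0\}\asymp1,\qquad\mu_{\beta,v}\{\ord y=\epsilon_i\}\asymp q_v^{a_i(1-\beta)-1}\ge q_v\inv.
\end{equation}
Let $\omega=(\omega_1,\dots,\omega_r)$ be a character of $C_\Sigma$ with $\omega_i\ne1$. Iterating \eqref{econv} we get
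$$
\Big|\int\omega\,d\rho_\Sigma\Big|\le\rho_\Sigma(C_\Sigma)\prod_{v\notin\Sigma}|z_v|,\qquad\text{where }z_v=\int_{Y_v}\omega\,d\mu_{\beta,v}.
$$
By \eqref{eprob}, for some $c>0$ and almost all $v$,
$$
1-|z_v|^2=\frac12\iint|\omega(y)-\omega(y')|^2d\mu_{\beta,v}(y)\,d\mu_{\beta,v}(y')\ge\frac c{q_v}|1-\omega_i(\varpi_v)|^2.
$$
As $\omega_i$ is a nontrivial ray class character, the sum of these numbers diverges, and the product is zero. Thus $\rho_\Sigma$ is a Haar measure, and
$$
m_\Sigma=\prod_{v\in\Sigma}Z_v(\beta)\inv\|y_v\|^\beta d^*y_v.
$$
This determines $\Phi$ on $M_0$.

It remains to prove the assertion about \eqref{einter} when $\chi(g)=1$. Let $w$ be a solution. Take $x\in C^\infty_c(H(F_\Sigma))e^\Sigma$, with $\Sigma$ so large that $g\in G(\OO_v)$ for $v\notin\Sigma$. Let $J$ be a finite set of places disjoint from $\Sigma$. The field $y\mapsto\pi_y(g)$ defines a unitary $u\in H(F_J)''$ that commutes with $e_J$. By \eqref{einter}, the element $u^*w$ commutes with $H(F_J)$. Therefore $z\mapsto\Phi(xzu^*w)$ is a tracial functional on $e_JH(F_J)''e_J$, so it factors through the center-valued trace. Taking $z=ue_J$ we obtain
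$$
|\Phi(xw)|=\Big|\Phi\Big(x\prod_{v\in J}t_v\cdot u^*w\Big)\Big|\le\|w\|\,\Phi(|x|)\prod_{v\in J}\int|t_v|\,d\mu_{\beta,v}.
$$
By Proposition~\ref{trace} the right hand side tends to zero as $J$ grows. So $\Phi(xw)=0$ for all $x\in C_c^\infty(H(\af))$, whence $w=0$.
\ep

Being the only point of a face, $\varphi_\beta$ is extremal. Hence $M$ is a factor.

\begin{proposition}\label{type}
For $\beta_0<\beta\le1$ the state $\varphi_\beta$ generates the injective factor of type \textup{III}$_1$.
\end{proposition}

\bp
The algebra $M_0$ is generated by an increasing family of type I algebras, and $M$ is a twisted crossed product of $M_0$ by the abelian group $\Lambda$. So $M$ is injective. By \cite{Ha} it remains to show that its flow of weights is trivial.

By the second part of Proposition~\ref{unique}, the center of the crossed product of $M$ by the modular group of $\Phi$ consists of the $P$-invariant elements of $Z(M_0)\bar\otimes L^\infty(\R)$. In a suitable coordinate, $g\in P$ acts on $\R$ by translation by $\log N(g)$. Such an element is determined by its product with $e$. The algebra $eM_0e$ is an infinite tensor product with center $L^\infty(Y,\mu)$, where $\mu=\prod_v\mu_{\beta,v}$. We thus get a bounded function $h$ on $Y\times\R$. The projections $e$ and $geg\inv$ differ at finitely many places only, so invariance gives
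\begin{equation}\label{einv}
h(\chi(g)y,t+\log N(g))=h(y,t)
\end{equation}
for almost all $(y,t)$ such that $d_v(\chi(g)y_v)>0$ for all $v$. We have to show that $h$ does not depend on $t$. After a convolution in $t$ we may assume that $h$ is Lipschitz in~$t$.

Fix $t\in\R$ and $\gamma>1$, and put $t'=t+a_1\log\gamma$. Given $\varepsilon\in(0,1)$, choose $\Sigma$ and locally constant compactly supported functions $h_0$, $h_1$ on $Y_\Sigma$ that are $\varepsilon$-close in $L^1(\mu)$ to $h(\cdot,t)$ and $h(\cdot,t')$, respectively. Let $W$ be an open subgroup of the units of $Y_\Sigma$ that preserves $h_0$, $h_1$ and $d_\Sigma$.

By the prime ideal theorem for ray classes, as in \cite[Lemma 2.3]{Ne2}, there are distinct primes $v_m,v_m'\notin\Sigma$, $m\ge1$, with the following properties. They have totally positive generators $\xi_m$, $\xi_m'$, the element $\zeta_m=(\xi_m'/\xi_m,1,\dots,1)$ lies in $W$, and
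$$
|\log(q_{v_m'}/q_{v_m})-\log\gamma|<\varepsilon,\qquad\sum_mq_{v_m}\inv=\infty.
$$
We may take these primes large enough for \eqref{eprob} to apply.

Let $A_m$ and $A_m'$ be the subsets of $Y$ on which the pair $(\ord y_{v_m},\ord y_{v'_m})$ equals $(\epsilon_1,0)$ and $(0,\epsilon_1)$, respectively. By \eqref{eprob} we have $\sum_m\mu(A_m)=\infty$ and $c\inv\le\mu(A_m')/\mu(A_m)\le c$, with $c$ independent of $\varepsilon$. So almost every $y$ belongs to some $A_m\cup A_m'$. Let $m(y)$ be the first such index, and put $A=\{y\mid y\in A_{m(y)}\}$. Then $\mu(A)\ge1/(1+c)$, and $A$ is independent of the coordinates in $\Sigma$.

The map $y\mapsto y'=\zeta_{m(y)}y$ is injective on $A$, distorts $\mu$ by a factor of at most $c$, and preserves $h_1$. By \eqref{einv} we have $h(y',t')=h(y,t)+O(\varepsilon)$. Hence
$$
\mu(A)\,\|h_1-h_0\|_1=\int_A|h_1(y')-h_0(y)|\,d\mu(y)=O(\varepsilon).
$$
Letting $\varepsilon\to0$ we get $h(\cdot,t)=h(\cdot,t')$, as required.
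\ep

\subsection{Low temperatures}
Put $\bar P^1=\bar P\cap G^1(\af)$ and
$$
\Lambda^1=\bar P^1/H(\af)\cong(F_+^*)^{\dim T-r}.
$$
By Proposition~\ref{zeta}(i), for $y\in\I$ we can form the restricted tensor product $\pi_y=\bigotimes_v\pi_{y_v}$. This is a representation of $G^1(\af)$ that is irreducible on $H(\af)$. For $\eta\in\widehat{\Lambda^1}$ let $\pi_{y,\eta}$ be its restriction to $\bar P^1$ twisted by $\eta$. These representations are pairwise inequivalent, and
\begin{equation}\label{eequiv}
g\cdot\pi_{y,\eta}\cong\pi_{\chi(g)y,\eta}\quad\text{for }g\in G(\af).
\end{equation}
We write $d(y)=\prod_vd_v(y_v)$ and $\|y\|=\prod_v\|y_v\|$.

A finite measure $\rho$ on $C\times\widehat{\Lambda^1}$ lifts to an $(F^*_+)^r$-invariant Radon measure $\tilde\rho$ on $\I\times\widehat{\Lambda^1}$. For $\beta>1$ put
\begin{equation}\label{etau}
\tau_\rho(x)=\int\Tr\pi_{y,\eta}(x)\,\|y\|^\beta\,d\tilde\rho(y,\eta),\qquad x\in C_c^\infty(\bar P^1).
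\end{equation}
This integral converges. Indeed, for every $K$ the function $d(y)\|y\|^\beta$ is invariant under a compact open subgroup of $\I$, and its Haar integral is $\prod_vZ_v(\beta)<\infty$. The projection of $\tilde\rho$ to $\I$, averaged over this subgroup, is dominated by a multiple of the Haar measure.

By \eqref{epos} the translates of $\{d\ge1\}$ under $(F^*_+)^r$ cover $\I$, so $\tau_\rho(e)>0$ if $\rho\ne0$. By \eqref{eequiv} the trace $\tau_\rho$ satisfies \eqref{escale}. Hence it defines a regular KMS$_\beta$-state.

\begin{proposition}\label{low}
For $\beta>1$ every regular KMS$_\beta$-state arises in this way from a unique measure $\rho$ with $\tau_\rho(e)=1$.
\end{proposition}

\bp
Let $\varphi$ be a regular KMS$_\beta$-state and $v\notin\Sigma_0$. The terms with $j\ne0$ in \eqref{econv}, for $\Sigma=\Sigma_0$, have total mass at most $(Z_v(\beta)-1)\rho_{\Sigma_0}(C_{\Sigma_0})$. By the averaging argument just given, the value of $\varphi$ on the characteristic function of $\{\ord y_v\ne0\}$ is $O(Z_v(\beta)-1)$. This is summable. So, by the Borel-Cantelli lemma, the characteristic function of $\I$ dominates $e$. It is central in $M$, and therefore equals $1$.

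Disintegrate the representation of $\bar P^1$ over $\I$. In the fiber over $y$ each $H(F_v)$ acts by a multiple of $\pi_{y_v}$, and the vectors fixed by some $e^\Sigma$ are dense. So $H(\af)$ acts by a multiple of $\pi_y$. Consequently $\bar P^1$ acts by the tensor product of $\pi_y$ and a representation of $\Lambda^1$.

Thus the algebra $M_1$ generated by $\bar P^1$ is a direct integral of type I factors over $\I\times\widehat{\Lambda^1}$, corresponding to the representations $\pi_{y,\eta}$. Since $N=1$ on $\bar P^1$, the weight $\Phi$ is a trace on $M_1$. It is therefore given by \eqref{etau} for a unique Borel measure $\tilde\rho$. This measure is invariant and Radon, exactly as in Lemma~\ref{scaling}. Finally, the elements of $P$ outside $\bar P^1$ act freely on $\I$, so they are killed by the $\Phi$-preserving conditional expectation onto $M_1$.
\ep

\subsection{Classification}
The group $G(\af)$ acts on $C_c^\infty(\bar P)$ by conjugation, and $\widehat\Lambda$ acts by the dual action. These symmetries commute with $\sigma$. For $\beta>1$ they permute the functionals defined by the traces $\tau_\rho$, and so, after normalization, they act on the regular KMS$_\beta$-states. By \eqref{eequiv} this action is by translations of $\rho$, through the surjection $G(\af)\times\widehat\Lambda\to C\times\widehat{\Lambda^1}$. We can now collect our results.

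\begin{theorem}\label{main}
Let $G$ be a group of Bost-Connes type and $P_0$ a congruence subgroup. Then the following holds for the canonical dynamics on $C^*_r(P,P_0)$:
\enu{i} for $\beta\le1-\lct(D)$ there are no regular KMS$_\beta$-states;
\enu{ii} for $1-\lct(D)<\beta\le1$ there is a unique regular KMS$_\beta$-state, and it generates the injective factor of type \textup{III}$_1$;
\enu{iii} for $\beta>1$ the regular KMS$_\beta$-states are semifinite and are in affine bijection with the probability measures on the compact group $\Gal(F^{ab}/F)^r\times\widehat{\Lambda^1}$; the symmetries act on the extremal ones through a free transitive action of this group.

\smallskip
If $F=\Q$, then the extremal state in \textup{(iii)} corresponding to $(w,\eta)\in(\hat\Z^*)^r\times\widehat{\Lambda^1}$ is a Gibbs state in the representation $\Ind_{\bar P^1}^{\bar P}\pi_{w,\eta}$. The average over $w$ of its partition function is $\prod_pZ_p(\beta)$. If every $d_p(y)$ depends only on $\ord y$, then no averaging is needed.
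\end{theorem}

\bp
Parts (i) and (ii) follow from Lemma~\ref{scaling} and Propositions~\ref{unique} and~\ref{type}. In (iii), the condition $\tau_\rho(e)=1$ of Proposition~\ref{low} says that $\rho$, multiplied by a fixed strictly positive locally constant function, is a probability measure. The algebra $M$ is semifinite because the unitaries $\|y\|^{-it}\in M$ implement $\sigma_t$.

For $F=\Q$ we have $\I=(\Q^*_+)^r\times(\hat\Z^*)^r$. The space of $K$-fixed vectors in the induced representation is the direct sum of the spaces $\pi_{tw}^K$ over $t\in(\Q^*_+)^r$. By \eqref{etau} the state is the Gibbs state for the Hamiltonian equal to $\sum_ia_i\log t_i$ on $\pi_{tw}^K$. The partition function is $\sum_td(tw)\|tw\|^\beta$, and the last two assertions follow.
\ep

\begin{theorem}\label{factor}
Let $G$ be a nontrivial connected linear algebraic group over $F$ satisfying \textup{(A1)} and \textup{(A2)}. Then $W^*(P,P_0)$ is a factor for every congruence subgroup $P_0$ if and only if $G$ has finite center and an open orbit in $\hg^*$ whose stabilizers in $G$ and in $H$ are connected. In this case $W^*(P,P_0)$ is the injective factor of type \textup{III}$_1$.
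\end{theorem}

\bp
The conditions are necessary by Corollary~\ref{necessary}. Assume that they hold. The algebra $W^*(P,P_0)$ is generated by the GNS-representation of the KMS$_1$-state given by evaluation at the identity. This state is regular by Proposition~\ref{mackey}, so Theorem~\ref{main}(ii) applies.
\ep

\section{Automatic regularity and examples}\label{s4}

\subsection{A condition on the singular orbits}
In the Bost-Connes system the point $0\in\Q_p$ carries no mass, because it is fixed by elements that scale the measure. The same mechanism works in general.

\begin{theorem}\label{auto}
Let $G$ be of Bost-Connes type. Suppose that, over an algebraic closure of $F$, the character $\delta$ is nontrivial on the identity component of the stabilizer of every point of $\hg^*\setminus\Omega$. Then for $\beta\ne0$ every KMS$_\beta$-state on $C^*_r(P,P_0)$ is regular.
\end{theorem}

\bp
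Fix $v$ and put $k=F_v$. The abelian group $T(k)$ acts on the dual of $H(k)$. We claim that every nongeneric irreducible representation $\pi$ is fixed by $\lambda(k^*)$ for some cocharacter $\lambda$ of $T$ with $\delta\circ\lambda\ne1$. In proving this we may replace $\pi$ by a conjugate.

Apply Mackey's analysis \cite{Ma} successively to the normal subgroups $V_{i+1}(k)\subset H_i(k)$. This is legitimate, since orbits of algebraic actions are locally closed. As long as the linear form on $\vg_{i+1}$ that we obtain extends to a point of $\Omega$, we can conjugate it to $f|_{\vg_{i+1}}$ by an element of $G_i(k)$, by \eqref{eslice}. If this happened at every step, then $\pi$ would be generic.

So we arrive at a subgroup $G'\subset G$, a unipotent normal subgroup $V'$ of $G'$ and a $G'$-invariant form $l$ on $\vg'$, all defined over $k$, with the following properties. The representation $\pi$ is induced from an irreducible representation $\rho$ of $(H\cap G')(k)$ in which $V'(k)$ acts by $\psi\circ l\circ\log$. Every extension of $l$ to $\hg$ lies outside $\Omega$, and its stabilizer is contained in $G'$.

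These properties persist when we enlarge $V'$ as in cases (a) and (b) of the proof of Proposition~\ref{chain} and pass to the new stabilizer. So we may assume that, for the unipotent radical $U'$ of $G'$, the quotient $\ug'/\vg'$ is abelian and $l([\cdot,\cdot])$ is nondegenerate on it.

Let $L'$ be a Levi subgroup of $G'$. The Heisenberg representation of $U'(k)$ extends to a representation $\omega$ of $\tilde L'\ltimes U'(k)$, where $\tilde L'$ is a double cover of $L'(k)$, see \cite{We}. Then $\rho$ is the tensor product of $\omega$ and a representation of the preimage of $(H\cap L')(k)$ in $\tilde L'$. If $z\in L'(k)$ is central, then the square of a lift of $z$ is central in $\tilde L'$. Hence $z^2$ fixes $\rho$, and so it fixes $\pi$. By assumption $\delta$ is nontrivial on the identity component of $L'$. As $L'$ is reductive and fixes $\delta$, this character is nontrivial on the connected center of $L'$, and hence on its maximal $k$-split subtorus. The claim follows.

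Let now $\varphi$ be a KMS$_\beta$-state, and let $\lambda$ be a cocharacter with $\delta\circ\lambda\ne1$. Choose a totally positive generator $t$ of a power of the prime $v$ that is sufficiently close to $1$ at the places of $\Sigma_0\setminus\{v\}$. By (A2) we can lift $\lambda(t)$ to an element $g\in P$ that normalizes $K_w$ for all $w\ne v$. Note that $N(g)\ne1$.

Let $z\in H(k)''\subset M$ be the spectral projection of the set of representations fixed by $g$. The automorphism $\Ad g$ of the type I algebra $zH(k)''$ is trivial on the center, hence inner. So it preserves the trace $x\mapsto\Phi(x\prod_{w\ne v}e_w)$. On the other hand, by \eqref{escale} it scales this trace by $N(g)^{-\beta}\ne1$. Therefore $\Phi(ze)=0$. There are only countably many cocharacters, so $\varphi$ is regular.
\ep

\subsection{Examples}
Any group satisfying (A1) and (A2) that has a free open orbit in the dual of its own Lie algebra is of Bost-Connes type, with $\Lambda^1=1$. Indeed, let $f$ be the restriction to $\hg$ of a point of this orbit. Then $Gf$ is open, and $G_f$ acts freely by translations on the affine space of extensions of $f$, so it is unipotent.

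This applies, for instance, to the parabolic subgroups of $\PGL_n$ with two blocks of coprime sizes. They have an open coadjoint orbit by \cite{DK}. The stabilizers are trivial because they are finite and connected, being unit groups of associative algebras modulo the scalars.

\begin{example}
For $G=\Mat_2\rtimes\GL_2$ over $\Q$ we have $r=1$, $D=\det^2$ and $\lct(D)=1/2$. After a rescaling of time by a factor of $2$, Theorem~\ref{main} gives the classification of regular states obtained in \cite{LLN}.
\end{example}

\begin{example}
Let $G$ be the Borel subgroup of $\PGL_n$. The orbit of the linear form given by the sum of the antidiagonal entries is open. The $Q_i$ are the corner minors of sizes $1,\dots,r=\lfloor n/2\rfloor$. Their weights are part of a basis of the root lattice, so $G$ is of Bost-Connes type, and $\Lambda^1\cong(F^*_+)^{n-1-r}$.

For $n=3$ and $F=\Q$, the group $H$ is the Heisenberg group and $D$ is the square of the central coordinate. The critical interval is $(1/2,1]$ and, for $P_0=H(\Z)$, the partition function is $\zeta(2\beta-1)$. Here regularity is a genuine restriction. The quotient of $G$ by the center of $H$ is a product of two $ax+b$ groups, and the KMS-states of this quotient give nonregular states.
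\end{example}

For the full affine group, on the other hand, we obtain a complete analogue of the Bost-Connes theorem in every dimension.

\begin{corollary}
Let $(P,P_0)=(\Q^n\rtimes\GL_n^+(\Q),\,\Z^n\rtimes\SL_n(\Z))$. For $\beta<0$ there are no KMS$_\beta$-states on $C^*_r(P,P_0)$. For $0<\beta\le1$ there is exactly one, and it has type \textup{III}$_1$. For $\beta>1$ the extremal KMS$_\beta$-states are Gibbs states, permuted freely and transitively by $\hat\Z^*$, and the partition function is $\zeta(\beta)\zeta(2\beta)\cdots\zeta(n\beta)$.
\end{corollary}

\bp
A point of $\hg^*$ is a pair $(x,A)$ consisting of a vector and a matrix modulo the scalars. The translations act by adding to $A$ the matrices with range in the line through $x$. The open orbit consists of the pairs for which $x$ is cyclic for $A$, and its stabilizers are one dimensional unipotent groups. So $G$ is of Bost-Connes type, with $r=1$, $\Lambda^1=1$ and $D=Q_1=\det(x,Ax,\dots,A^{n-1}x)$.

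Suppose that $x$ generates a proper $A$-invariant subspace $W$. Using translations we can give $A|_W$ any characteristic polynomial without changing $A$ on the quotient by $W$. So we may assume that $W$ has an $A$-invariant complement. The homotheties of this complement fix $(x,A)$, and $\delta$ is nontrivial on them. Thus Theorem~\ref{auto} applies.

Embed $G$ into $\GL_{n+1}$ in the usual way. For a suitable $f$ the group $U$ consists of the upper unitriangular matrices, and $\psi_f(u)=\psi(\sum_iu_{i,i+1})$. By the Iwasawa decomposition, the double cosets that support $K_p$-fixed vectors in $\pi_y$ are represented by diagonal matrices with valuations $(-j_1,\dots,-j_n,0)$, where $j_1\ge\dots\ge j_n\ge0$ and $\sum_ij_i=\ord y$. There is one double coset for each such sequence. Hence, for all $p$ and all $\beta>0$,
$$
Z_p(\beta)=\prod_{i=1}^n(1-p^{-i\beta})\inv.
$$
In particular $\beta_0=0$, and the result follows from Theorem~\ref{main}.
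\ep

\begin{remark}\mbox{\ }
\enu{i} The existence of a real place was used only in Proposition~\ref{trace}, which is vacuous when $G_f$ is unipotent. For such groups the results of Sections~\ref{s3} and~\ref{s4} hold over every number field.
\enu{ii} We have not determined the type of $W^*(P,P_0)$ for groups that are not of Bost-Connes type. We have also not treated groups for which (A1) fails, where an invariant polarization as in Proposition~\ref{chain} need not exist.
\end{remark}

\end{document}
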